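\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\lc}{\left\lceil}
\newcommand{\rc}{\right\rceil}
\newcommand{\lf}{\left\lfloor}
\newcommand{\rf}{\right\rfloor}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Tr}{Tr}

\title[Cyclic groups and holomorphic differentials]
{Cyclic groups and holomorphic differentials in positive characteristic: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Karanikolopoulos and Kontogeorgis which
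decomposes the holomorphic differentials of a curve in characteristic $p$ under a
cyclic group of order $p^\ell n$. One exact sequence covers all types of
ramification. We also correct the original statement.
\end{abstract}

\thanks{{\bf keywords:} Curves, Differentials, Galois module structure, Wild ramification.}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$, and let $F$ be the
function field of a nonsingular projective curve $X$ over $K$. A finite group $G$ of
automorphisms of $X$ acts on $V=H^0(X,\Omega_X)$, and one asks for the indecomposable
summands of this representation.

For cyclic $G$ the answer was found in stages. The formula for groups of order prime
to $p$ goes back to A. Hurwitz \cite{Hu}. Unramified covers were treated by T. Tamagawa
\cite{Ta}, and cyclic $p$-groups by R. Valentini and M. Madan \cite{VM}. For any order
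$p^\ell n$, $p\nmid n$, S. Karanikolopoulos and A. Kontogeorgis \cite[Th.~7]{KK}
expressed the multiplicities in the decomposition into Jordan blocks
\begin{equation}\label{decomp}
 V\cong\bigoplus_{\lambda=0}^{n-1}\bigoplus_{k=1}^{p^\ell}V(\lambda,k)^{d(\lambda,k)}
\end{equation}
through ramification invariants that originate with H. Boseck \cite{Bos}. Our aim is a
simpler proof of their theorem, with no restriction on $p$, $\ell$, $n$, the genus or the
ramification. The printed formulas need some adjustments of notation, and in one case
they are wrong by $1$. We prove the correct formula in every case.

The proof in \cite{KK} filters $V$ by the kernels of the powers of $\Delta=\sigma-1$,
where $\sigma$ generates the Sylow $p$-subgroup. It depends on three earlier steps.
First, a basis of $F$ is built from a tower of Artin--Schreier equations in standard form
\cite{Ma}, \cite{VM}, and this bounds each graded piece of $V$ from above. Second, the
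bounds are shown to be equalities by adding them up and comparing with the
Riemann--Hurwitz formula \cite{VM}. Third, the unramified part of the tower is treated
separately by Tamagawa's theorem. F. Bleher, T. Chinburg and A. Kontogeorgis \cite{BCK}
later gave a geometric proof, valid for all groups with cyclic Sylow $p$-subgroups; see
\cite[\S2]{BW} for the resulting formulas. It has the corresponding three steps: a local
Artin--Schreier computation, a dimension count, and S. Nakajima's theorem on tame covers
\cite{Na2}. Another approach, through the $K$-theory of modules over rings with several
objects, is due to N. Borne \cite{Bor}.

We work instead with the \emph{images} of the powers of $\Delta$ on the sheaf of
\emph{functions}. The first cohomology of these images counts the Jordan blocks exactly,
because $H^1$ is right exact on a curve. Their global sections are constants, so only an
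Euler characteristic remains to be computed. This removes the second and third steps. The
first is replaced by a local lemma, in which the trace in degree $p$ takes the place of the
Artin--Schreier equations. Besides basic sheaf cohomology, we use only Serre duality, the
Riemann--Roch theorem and the elementary properties of the different. The results of Hurwitz,
Tamagawa and Valentini--Madan on cyclic groups come out as special cases.

Several ingredients are inherited. Counting blocks with powers of $\Delta$, and forming
products along the $p$-adic digits of the exponent, are ideas of \cite{Ma} and \cite{VM}.
Reductions to line bundles on a quotient curve occur in \cite{Na1}, \cite{Bor} and
\cite{BCK}. The tame part is handled with a Kummer generator, as in \cite{VM} and \cite{KK}.

Section \ref{notation} defines the invariants and states the result, theorem \ref{main}.
The proof is in section \ref{computation}. Section \ref{relation} matches the theorem with
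the statement in \cite{KK} and gives examples showing that the corrections are needed.

\section{Notation}\label{notation}

Put $q=p^\ell$. Let $G=\langle g\rangle$ have order $qn$, and set $\sigma=g^n$,
$\Delta=\sigma-1$, $P=\langle\sigma\rangle$ and $T=\langle g^q\rangle$. Then
$\Delta^{p^j}=\sigma^{p^j}-1$, and in particular $\Delta^q=0$. Fix a primitive $n$-th
root of unity $\zeta\in K$.

The algebra $K[G]$ is the product of the algebras $K[x]/(x-\zeta^\lambda)^q$, where
$\lambda$ runs modulo $n$ and $g$ corresponds to $x$. Its idempotents split every
$K[G]$-module, or sheaf of $K[G]$-modules, as
\[
 M=\bigoplus_\lambda M_\lambda,\qquad M_\lambda=\ker(g-\zeta^\lambda)^q.
\]
The indecomposable modules are $V(\lambda,k)=K[x]/(x-\zeta^\lambda)^k$, $1\le k\le q$.
The dual of $V(\lambda,k)$ is $V(-\lambda,k)$. Since $\zeta^\lambda$ is a simple root of
$x^n-1$, the operator $\Delta$ acts on $V(\lambda,k)$ as a single nilpotent Jordan block.

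\subsection{Fields and ramification}

The letter $Q$ runs over all places of $F^G$, that is, over the closed points of $Z=X/G$.
The genus of $Z$ is $g_{F^G}$. The group $G$ is abelian and permutes the places above $Q$
transitively, so the numbers defined below depend only on $Q$.

Write the Kummer extension $F^P/F^G$ as $F^P=F^G(y)$ with $y^n=b\in F^G$. Define
$0\le\alpha_\lambda<n$ by
\[
 g(y^{\alpha_\lambda})=\zeta^\lambda y^{\alpha_\lambda}.
\]
Let $e'_Q$ be the ramification index of $Q$ in $F^P$, and let $\Phi_Q=e'_Qv_Q(b)/n$ be
the order of $y$ at a place of $F^P$ above $Q$. As $\operatorname{div}(b)$ has degree zero,
\begin{equation}\label{degzero}
 \sum_Q\Phi_Q/e'_Q=0.
\end{equation}

Let $e_Q=p^{\epsilon_Q}$ and $\delta_Q$ be the ramification index and the different exponent
of $F/F^P$ above $Q$, and put $r=\ell-\max_Q\epsilon_Q$. The fixed fields $E_j$ of
$\sigma^{p^j}$ form a tower
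\[
 F^P=E_0\subset E_1\subset\dots\subset E_\ell=F
\]
of extensions of degree $p$. The inertia group in $P$ above $Q$ is the unique subgroup of
order $e_Q$. Hence $E_j/E_{j-1}$ is unramified above $Q$ for $j\le\ell-\epsilon_Q$, and we
then put $\Phi(Q,j)=0$. For $j>\ell-\epsilon_Q$ it is totally and wildly ramified. We then let
$\Phi(Q,j)\ge1$ be its ramification jump: if $t$ is a local parameter at a place of $E_j$
above $Q$, then $\sigma^{p^{j-1}}t-t$ has order $\Phi(Q,j)+1$. The different exponent of such a
step is $(p-1)(\Phi(Q,j)+1)$ by Hilbert's formula \cite[IV, Prop.~4]{Se}. Transitivity of
the different gives
\begin{equation}\label{different}
 \delta_Q=e_Q-1+(p-1)\sum_{j=1}^\ell\Phi(Q,j)p^{\ell-j}.
\end{equation}

For $0\le k<q$ with $p$-adic expansion $k=\sum_{j=1}^\ell a_jp^{j-1}$, put
\[
 \beta_{Q,k}=\sum_{j=1}^\ell a_j\Phi(Q,j)p^{\ell-j},\qquad
 \nu_{Q,k}=\lf\frac{\delta_Q-\beta_{Q,k}}{e_Q}\rf .
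\]
The digits of $q-1-k$ are $p-1-a_j$, so eq.~(\ref{different}) yields
\begin{equation}\label{nu}
 \nu_{Q,k}=\lc\frac{\beta_{Q,q-1-k}}{e_Q}\rc\ge0 .
\end{equation}
This vanishes exactly when $a_j=p-1$ for all $j>\ell-\epsilon_Q$. Therefore
\begin{equation}\label{vanish}
 \nu_{Q,k}=0\text{ for all }Q\iff k\ge q-p^r .
\end{equation}

\subsection{Modules}

\begin{definition}\label{boseck}
For $0\le k<q$ and $0\le\lambda<n$, the Boseck invariants are
\[
 \Gamma_{k,\lambda}=\sum_Q\lc\frac{\alpha_\lambda\Phi_Q+\nu_{Q,k}}{e'_Q}\rc,\qquad
 \Gamma_\lambda=\sum_Q\lc\frac{\alpha_\lambda\Phi_Q}{e'_Q}\rc .
\]
\end{definition}

\begin{remark}\label{stable}
We have $\Gamma_0=0$. By eq.~(\ref{vanish}), $\Gamma_{k,\lambda}=\Gamma_\lambda$ for
$k\ge q-p^r$. By eq.~(\ref{degzero}),
$\Gamma_\lambda=\sum_Q\langle-\alpha_\lambda\Phi_Q/e'_Q\rangle$, where $\langle\cdot\rangle$
is the fractional part.
\end{remark}

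Let $c(\lambda,k)=\sum_{m>k}d(\lambda,m)$ be the number of blocks in eq.~(\ref{decomp}) with
eigenvalue $\zeta^\lambda$ and size greater than $k$. Section \ref{computation} establishes
the following formula.

\begin{proposition}\label{prop}
For $0\le k<q$ and $0\le\lambda<n$,
\[
 c(\lambda,k)=g_{F^G}-1+\Gamma_{k,\lambda}+
 \begin{cases}1&\text{if }\lambda=0\text{ and }k=q-p^r,\\0&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{theorem}\label{main}
The multiplicities $d(\lambda,k)$, $1\le k\le p^\ell$, are as follows.
\begin{enumerate}
\item If $k<p^\ell-p^r$, then $d(\lambda,k)=\Gamma_{k-1,\lambda}-\Gamma_{k,\lambda}$.
\item If $k=p^\ell-p^r$, then
\[
 d(\lambda,k)=\begin{cases}\Gamma_{k-1,\lambda}-\Gamma_\lambda&\text{if }\lambda\ne0,\\
 \Gamma_{k-1,0}-1&\text{if }\lambda=0.\end{cases}
\]
\item If $p^\ell-p^r<k<p^\ell$, then $d(\lambda,k)=1$ for $(\lambda,k)=(0,p^\ell-p^r+1)$,
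and $d(\lambda,k)=0$ otherwise.
\item For the blocks of size $p^\ell$,
\[
 d(\lambda,p^\ell)=\begin{cases}g_{F^G}&\text{if }r=0\text{ and }\lambda=0,\\
 g_{F^G}-1+\Gamma_\lambda&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We have $d(\lambda,k)=c(\lambda,k-1)-c(\lambda,k)$ for $k<q$, and
$d(\lambda,q)=c(\lambda,q-1)$. Substitute proposition \ref{prop} and use remark \ref{stable}.
\end{proof}

\section{Computation of $c(\lambda,k)$}\label{computation}

We first find the $P$-invariant functions which lie, locally, in the image of $\Delta^m$.
Fix $Q$. For $f\in F$ let $v(f)$ be the minimum of the orders of $f$ at the places of $F$ above
$Q$. The function $v$ is $G$-invariant, and $v(ff')\ge v(f)+v(f')$. Put
\[
 R_Q=\{f\in F:v(f)\ge0\},\qquad D_j=\Delta^{p^{j-1}}=\sigma^{p^{j-1}}-1,\qquad
 s_j=\Phi(Q,j)p^{\ell-j}.
\]
The operator $D_j$ is $E_{j-1}$-linear and preserves $E_j$.

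\begin{lemma}\label{step}
Let $1\le j\le\ell$.
\begin{enumerate}
\item Every $f\in E_j$ satisfies $v(D_jf)\ge v(f)+s_j$.
\item There is $z_j\in E_j$ with $D_j^{p-1}z_j=1$ and $v(z_j)\ge-(p-1)s_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Phi=\Phi(Q,j)$, and let $e\in\{1,p\}$ be the ramification index of $E_j/E_{j-1}$
above $Q$.

(1) If $e=1$, then $s_j=0$ and the claim follows from the invariance of $v$. If $e=p$, then
$\sigma^{p^{j-1}}$ fixes each place of $E_j$ above $Q$ and sends a local parameter $t$ there to
$t(1+O(t^\Phi))$. So $D_j$ raises the order of a Laurent series in $t$ by at least $\Phi$.
The place is totally ramified in $F/E_j$, which multiplies orders by $p^{\ell-j}$.

(2) Since $(x-1)^{p-1}=1+x+\dots+x^{p-1}$, the operator $D_j^{p-1}$ acts on $E_j$ as the trace
$\Tr$ to $E_{j-1}$. Consider the semilocal Dedekind rings $S=R_Q\cap E_{j-1}$ and
$R=R_Q\cap E_j$, and let $\mathfrak r$ be the product of the maximal ideals of $R$. For both
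values of $e$ the different of $R/S$ is $\mathfrak D=\mathfrak r^{(p-1)\Phi+e-1}$. For fractional
ideals $\mathfrak a$ of $S$ and $\mathfrak b$ of $R$, the definition of the different gives
\cite[III, Prop.~7]{Se}
\[
 \Tr(\mathfrak b)\subset\mathfrak a\iff\mathfrak b\mathfrak D\subset\mathfrak aR .
\]
For $\mathfrak b=\mathfrak r^{-(p-1)\Phi}$ the right side reads
$\mathfrak r^{e-1}\subset\mathfrak aR$. It holds for $\mathfrak a=S$. It fails when $\mathfrak a$ is
maximal, because $\mathfrak aR$ is then divisible by the $e$-th power of a prime. Hence
$\Tr(\mathfrak b)=S$, and we take $z_j\in\mathfrak b$ of trace $1$.
\end{proof}

\begin{lemma}\label{local}
Let $h\in F^P$ and $0\le m<q$. Then $h\in\Delta^mR_Q$ if and only if $v(h)\ge\beta_{Q,m}$.
\end{lemma}

\begin{proof}
Let $m=\sum m_jp^{j-1}$ be the $p$-adic expansion, so that
$\Delta^m=D_1^{m_1}\cdots D_\ell^{m_\ell}$ and $\beta_{Q,m}=\sum m_js_j$.

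Suppose that $h=\Delta^mf$ with $f\in R_Q$. Put $f_\ell=f$ and $f_{j-1}=D_j^{m_j}f_j$, so that
$f_0=h$. For each $j$ we have $h=\Delta^if_j$ with $i<p^j$. As $\Delta h=0$, it follows that
$\Delta^{p^j}f_j=0$, that is, $f_j\in E_j$. Lemma \ref{step}(1) now gives
$v(f_{j-1})\ge v(f_j)+m_js_j$. Hence $v(h)\ge\beta_{Q,m}$.

Conversely, suppose that $v(h)\ge\beta_{Q,m}$. By lemma \ref{step}, the element
$u_j=D_j^{p-1-m_j}z_j$ of $E_j$ satisfies $D_j^{m_j}u_j=1$ and $v(u_j)\ge-m_js_j$. So
$f=hu_1\cdots u_\ell$ lies in $R_Q$. Since $D_j$ is $E_{j-1}$-linear,
$D_j^{m_j}(hu_1\cdots u_j)=hu_1\cdots u_{j-1}$. Hence $\Delta^mf=h$.
\end{proof}

Now fix $\lambda$, and let $\pi:X\to Z$ be the quotient map. The group $G$ acts
$\cO_Z$-linearly on $\pi_*\cO_X$, whose stalk at $Q$ is $R_Q$. Consider the coherent sheaves
\[
 \cA=(\pi_*\cO_X)_{-\lambda},\qquad \cB_k=\Delta^{q-k}\cA\quad(0\le k\le q).
\]
The generic stalk of $\cA$ is $y^{-\alpha_\lambda}F^T$, of dimension $q$ over $F^G$. On it
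$\Delta$ is nilpotent with one-dimensional kernel $y^{-\alpha_\lambda}F^G$, so it is a single
Jordan block. In particular $\cB_k$ and $\cA/\Delta^k\cA$ both have rank $k$. We write $h^i$ for
$\dim_KH^i(Z,\cdot)$, and $\chi=h^0-h^1$.

\begin{lemma}\label{global}
For $0\le k\le q$,
\[
 h^1(\cB_k)=\sum_{m=1}^q\min(k,m)\,d(\lambda,m),\qquad
 h^0(\cB_k)=\begin{cases}1&\text{if }\lambda=0\text{ and }k>q-p^r,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
By Serre duality \cite[III.7]{Ha}, the $K[G]$-module $H^1(Z,\pi_*\cO_X)=H^1(X,\cO_X)$ is dual
to $V$. Thus $H=H^1(Z,\cA)$ is isomorphic to $\bigoplus_mV(-\lambda,m)^{d(\lambda,m)}$, and the
sum in the statement is $\dim H/\Delta^kH$. Since $H^2$ vanishes on a curve, $H^1$ is right
exact, and so
\[
 H/\Delta^kH\cong H^1(Z,\cA/\Delta^k\cA).
\]
The map $\Delta^{q-k}:\cA/\Delta^k\cA\to\cB_k$ is a surjection of sheaves of equal rank. Its
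kernel has finite support, so the map induces an isomorphism on $H^1$. This proves the first
formula.

The second is clear for $\cB_0=0$, so let $k\ge1$. A global section of $\cB_k\subset\pi_*\cO_X$ is
a constant. The constant $1$ is a section exactly when $\lambda=0$ and $1\in\Delta^{q-k}R_Q$
for all $Q$. By lemma \ref{local} and eq.~(\ref{nu}), the last condition says that
$\nu_{Q,k-1}=0$ for all $Q$. By eq.~(\ref{vanish}) this means $k>q-p^r$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop}]
For $0\le k<q$ define $\cL_k$ by the exact sequence
\begin{equation}\label{sequence}
 0\longrightarrow\cL_k\longrightarrow\cB_{k+1}\overset{\Delta}{\longrightarrow}\cB_k
 \longrightarrow0 .
\end{equation}
The idempotents of $K[G]$ preserve $R_Q$ and commute with $\Delta$. So the stalk of $\cL_k$ at
$Q$ is $y^{-\alpha_\lambda}F^G\cap\Delta^{q-1-k}R_Q$. For $f\in F^G$, lemma \ref{local} and
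eq.~(\ref{nu}) give
\begin{align*}
 y^{-\alpha_\lambda}f\in\Delta^{q-1-k}R_Q
 &\iff e_Q\bigl(e'_Qv_Q(f)-\alpha_\lambda\Phi_Q\bigr)\ge\beta_{Q,q-1-k}\\
 &\iff e'_Qv_Q(f)-\alpha_\lambda\Phi_Q\ge\nu_{Q,k}\\
 &\iff v_Q(f)\ge\lc\frac{\alpha_\lambda\Phi_Q+\nu_{Q,k}}{e'_Q}\rc .
\end{align*}
Hence $\cL_k$ is a line bundle of degree $-\Gamma_{k,\lambda}$, and
$-\chi(\cL_k)=g_{F^G}-1+\Gamma_{k,\lambda}$ by Riemann--Roch. The first formula of lemma
\ref{global} and the sequence (\ref{sequence}) give
\[
 c(\lambda,k)=h^1(\cB_{k+1})-h^1(\cB_k)=-\chi(\cL_k)+h^0(\cB_{k+1})-h^0(\cB_k).
\]
By the second formula, $h^0(\cB_{k+1})-h^0(\cB_k)$ is $1$ if $\lambda=0$ and $k=q-p^r$, and is
$0$ otherwise.
\end{proof}

\section{Relation to the earlier formulas}\label{relation}

Theorem \ref{main} is now proved. It remains to compare it with \cite[Th.~7]{KK}. All remarks
below concern the arXiv version of that paper.

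\subsection{The invariants}

The integers $\Phi_i$ of \cite{KK} are the residues of our $\Phi_Q$ modulo $e'_Q$. The integers
$\Phi(\mu,j)$ are the pole orders in Artin--Schreier equations in standard form, and these equal
the ramification jumps \cite[Prop.~3.7.8]{St}. So the integers $\nu$ are the same in both papers.
For integers $a,\nu$ and $e\ge1$ we have $\lc a/e\rc=a/e+\langle-a/e\rangle$ and
\[
 \lc\frac{a+\nu}{e}\rc-\lc\frac ae\rc=\lf\frac{a-1+\nu}{e}\rf-\lf\frac{a-1}{e}\rf
 =\lf\left\langle\frac{a-1}{e}\right\rangle+\frac\nu e\rf .
\]
Together with eq.~(\ref{degzero}), this turns definition \ref{boseck} into
\begin{equation}\label{three}
 \Gamma_{k,\lambda}=\sum_{e'_Q>1}\left\langle-\frac{\alpha_\lambda\Phi_Q}{e'_Q}\right\rangle
 +\sum_{e'_Q>1,\ e_Q>1}\lf\left\langle\frac{\alpha_\lambda\Phi_Q-1}{e'_Q}\right\rangle
 +\frac{\nu_{Q,k}}{e'_Q}\rf+\sum_{e'_Q=1}\nu_{Q,k}.
\end{equation}
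The notation of \cite{KK} has to be read as follows.
\begin{itemize}
\item[(a)] The three sums in \cite[Def.~4]{KK} have $\nu/n$ where eq.~(\ref{three}) has
$\nu_{Q,k}/e'_Q$. They arise from the norm of a divisor of $F^P$. Each $Q$ must therefore be counted
once, with $\nu$ standing for the coefficient $n\nu_{Q,k}/e'_Q$ of that norm. The two definitions
then agree.
\item[(b)] In \cite{KK} the exponent $\alpha_\lambda$ is defined by the action of $g^q$, and
$V(\lambda,k)$ by the action of $g$. We use $g$ for both. The two labellings of the characters
differ by multiplication by $q$ modulo $n$.
\item[(c)] The symbol $\Gamma_{p^\ell,\lambda}$ stands for $\Gamma_\lambda$, and the range of the
last formula of \cite[Th.~7]{KK} is $p^\ell-p^r<k\le p^\ell$.
\item[(d)] A Boseck invariant which is multiplied by $1/p^r$ is the invariant $\Gamma^*_\lambda$
of the Kummer extension $E_r=E_r^T(y)$ of $E_r^T$, from which it is derived there.
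\end{itemize}
To evaluate the terms in (d), note that $E_r/F^P$ is unramified. The ramification indices of
$E_r^T/F^G$ thus divide both $n$ and $p^r$, so they equal $1$. Each $Q$ therefore splits into $p^r$
places of $E_r^T$, with the same Kummer data as $Q$. Consequently
\begin{equation}\label{etale}
 \frac1{p^r}\Gamma^*_\lambda=\Gamma_\lambda,\qquad
 \frac1{p^r}\bigl(g_{E_r^T}-1+\Gamma^*_\lambda\bigr)=g_{F^G}-1+\Gamma_\lambda .
\end{equation}

\subsection{The multiplicities}

The formulas of \cite{KK} also contain terms $\Lambda_{k,\lambda}$, equal to $1$ if
$\Gamma_{k,\lambda}=0$ and to $0$ otherwise. For $k<p^\ell-p^r$, eqs.~(\ref{degzero}) and
(\ref{vanish}) give $\Gamma_{k,\lambda}\ge\sum_Q\nu_{Q,k}/e'_Q>0$, so these terms and their
differences $M_{k,\lambda}$ vanish. In view of eq.~(\ref{etale}), parts (1)--(3) of theorem
\ref{main}, and part (4) for $r>0$, are then exactly the formulas of \cite[Th.~7]{KK}.

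The one remaining formula there is
$d(\lambda,p^\ell)=g_{F^G}-1+\Gamma_\lambda+\Lambda_{p^\ell,\lambda}$, for $r=0$. It agrees with
part (4) unless $\lambda\ne0$ and $\Gamma_\lambda=0$. In that case it is too large by $1$: the line
bundle $\cL_{q-1}$ has degree zero, but lemma \ref{global} shows that it has no nonzero section.

\begin{example}
Let $X$ be an elliptic curve and $g$ a translation of order $n>1$ prime to $p$. Then $\ell=r=0$,
$g_{F^G}=1$, and every $\Gamma_\lambda$ vanishes. Theorem \ref{main} gives $V=V(0,1)$, the line of
invariant differentials. With the term $\Lambda_{p^\ell,\lambda}$ one would get $\dim V=n$.
\end{example}

\begin{example}
The reading in (a) is also necessary. Let $p$ be odd and $F=K(x,y,z)$, where
\[
 y^2=x,\qquad z^p-z=\frac1{x-1},\qquad g(y,z)=(-y,z+1).
\]
Here $n=2$, $\ell=1$, $r=0$ and $F^G=K(x)$. Wild ramification occurs only above $x=1$, where
$e'_Q=1$, $\Phi(Q,1)=1$ and $\nu_{Q,k}=1$ for $k\le p-2$. So $\Gamma_1=1$, while $\Gamma_{k,0}=1$ and
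$\Gamma_{k,1}=2$ for $k\le p-2$. Theorem \ref{main} gives $V=V(1,p-1)$. This can be checked
directly: with $w=y(z^p-z)$ the curve is $w^2=(z^p-z)(z^p-z+1)$, and $V$ has the basis $z^i\,dz/w$,
$0\le i\le p-2$. Taking $\lf\nu_{Q,k}/n\rf=0$ literally would give $d(1,p-1)=0$.
\end{example}

\begin{remark}
For $\ell=0$, part (4) of theorem \ref{main} is the formula of Hurwitz. For $n=1$ we have
$\Gamma_{k,0}=\sum_Q\nu_{Q,k}$, and the theorem is that of Valentini and Madan. If $X\to Z$ is
unramified, then $r=\ell$ and all Boseck invariants vanish, and we obtain Tamagawa's decomposition
$V\cong K\oplus K[G]^{g_{F^G}-1}$.
\end{remark}

\end{document}
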